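\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\copt}{C_{\text{OPT}}}

\begin{document}
\title{Smallest Justifying Groups on Trees:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Smallest Justifying Groups on Trees}
\institute{}
\maketitle

\begin{abstract}
In an approval election with $n$ voters and $k$ seats, a set of candidates
of any size that meets the requirement of justified representation is called
an \emph{$n/k$-justifying group}. Elkind et al.\ proved that a smallest such
group can be found in polynomial time when the ballots are subtrees of a tree.
We give a short, self-contained proof of this theorem. Our algorithm visits
the candidates from the leaves to the root and discards each one that can be
spared; the reasons for which the others could not be spared certify that the
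result is optimal. We also shorten the proofs of the same authors' impartial
culture threshold and of their guarantees for two greedy algorithms.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A town plans to open libraries, and has asked its residents which of the
possible sites they would use. The council wants no large group of residents
who agree on a site to be left entirely without a library. A clerk suggests
going through the list of sites once, and crossing out each site if those that
remain still meet this goal. Could so naive a procedure leave the fewest sites
possible?

The council's requirement is \emph{justified representation (JR)}, an axiom
due to Aziz et al.~\cite{ABC17}. With $n$ voters and $k$ seats, it asks that
whenever at least $n/k$ voters agree on a candidate, one of them approves
somebody who is elected. Bredereck et al.~\cite{BFKN19} noticed that far fewer
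than $k$ candidates are often enough, and named any set of candidates that
suffices an \emph{$n/k$-justifying group}.

Finding a smallest such group includes {\sc Set Cover} as a special case.
Nevertheless, Elkind, Faliszewski, Igarashi, Manurangsi, Schmidt-Kraepelin,
and Suksompong~\cite[Thm.~6]{EFI22} solved the problem in polynomial time for
instances with a \emph{tree representation}~\cite{Y19}, that is, a tree on the
candidates in which every ballot is connected.\footnote{Theorem numbers and
comparisons refer to the arXiv version of~\cite{EFI22}. That paper does not
single out a main theorem. We give this role to its exact algorithm, which has
the most involved proof, and treat its other leading results in
Section~\ref{sec:general}.} Their algorithm repeatedly selects a candidate and
deletes a subtree together with some voters. It is analyzed by an induction
that carries two invariants across the shrinking instances, and the inductive
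step uses an iterated exchange argument to move members of an optimal solution
up the tree. We know of no other proof in the literature.

\subsection{Our Contribution}

In Section~\ref{sec:tree}, we prove the theorem by showing that the clerk's
procedure is optimal, provided that children are examined before their parents.
The key observation is that the ballots of voters who agree on a candidate have
a connected union. Each candidate that survives is the last one left in some
such union, and these unions turn out to be pairwise disjoint. The instance is
never modified, and the induction and the exchange argument both disappear.
The proof relies on no outside result except that maximum-weight spanning trees
can be computed efficiently, and even this is needed only if the tree is not
given. It also yields a min--max formula for the optimum.

Our ingredients have classical roots. For a family of subtrees of a tree, the
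fewest nodes needed to meet all members equals the largest number of disjoint
members; see Gy\'arf\'as and Lehel~\cite{GL70} and, for the algorithmic
counterpart on chordal graphs, Gavril~\cite{G72}. Our disjointness argument is
a variant of the usual bottom-up proof of this fact. Discarding elements for as
long as feasibility allows is the reverse-delete method, which goes back to
Kruskal~\cite{K56}. What we add is that JR on a tree is a problem of meeting
subtrees, and that reverse-delete solves it using only the ordinary JR test,
although the subtrees may be exponentially many.

In Section~\ref{sec:general}, which is independent of Section~\ref{sec:tree},
we give one-paragraph proofs of three results of Elkind et al.\ on unrestricted
instances~\cite[Thms.~1, 3, and~4]{EFI22}. For the GreedyCC algorithm, the
shorter proof also gives a sharper bound.

\section{Preliminaries}

An \emph{instance} $I=(C,\calA,k)$ consists of a set $C$ of $m$ candidates, a
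list $\calA=(A_1,\dots,A_n)$ of non-empty subsets of $C$, and a positive
integer $k\le m$. The set $A_i$ is the \emph{ballot} of voter
$i\in N:=\{1,\dots,n\}$, who is said to \emph{approve} its members. We call a
set of voters $S\subseteq N$ \emph{deserving} if $|S|\ge n/k$ and
$\bigcap_{i\in S}A_i\ne\emptyset$, and we write $A(S):=\bigcup_{i\in S}A_i$.

\begin{definition}
\label{def:justifying}
A set $W\subseteq C$ is an \emph{$n/k$-justifying group} if it meets $A(S)$ for
every deserving set $S$.
\end{definition}

A voter $i$ is \emph{covered} by $W$ if $A_i\cap W\ne\emptyset$. Let $B_c(W)$
be the set of voters who approve $c$ and are not covered by $W$. A deserving
set with no covered voter lies inside some $B_c(W)$. Conversely, any $B_c(W)$
of size at least $n/k$ is such a set. Hence
\begin{equation}
\label{eq:test}
W\text{ is $n/k$-justifying}
\quad\Longleftrightarrow\quad
|B_c(W)|<n/k\ \text{ for all }c\in C.
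\end{equation}
This is the JR test of Aziz et al.~\cite{ABC17}; it takes $O(nm)$ time.

A \emph{tree representation} of $I$ is a tree with node set $C$ in which every
$A_i$ induces a connected subgraph.

\section{Tree Representation}
\label{sec:tree}

The procedure from the introduction is stated as Algorithm~\ref{alg:delete}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\KwIn{An instance $(C,\calA,k)$ and a tree representation $T$, rooted anywhere}
\KwOut{A smallest $n/k$-justifying group}
$W\leftarrow C$\;
\For{$v\in C$ in order of non-increasing distance from the root}{
  \lIf{$W\setminus\{v\}$ is $n/k$-justifying}{$W\leftarrow W\setminus\{v\}$}
}
\Return $W$
\caption{\label{alg:delete}ReverseDelete}
\end{algorithm}

\begin{theorem}[{\cite[Thm.~6]{EFI22}}]
\label{thm:tree}
There is a polynomial-time algorithm that finds an $n/k$-justifying group of
minimum size in any instance that has a tree representation.
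\end{theorem}

\begin{proof}
Suppose first that a tree representation is given, and run ReverseDelete. It
performs the test~\eqref{eq:test} $m$ times. Since $C$ is $n/k$-justifying, so
is the current set at all times, and hence so is the output $W$.

Let $v\in W$. The attempt to discard $v$ failed, so there is a deserving set
$S_v$ such that $v$ was the only member of $A(S_v)$ still present at that
moment. All members of $W$ were present then. So was the parent of $v$, if $v$
has one, as it had not yet been examined. Therefore
\begin{center}
$A(S_v)$ contains $v$, but neither the parent of $v$ nor any other member of $W$.
\end{center}
Moreover, $A(S_v)$ is connected, being a union of connected ballots that share
a candidate. For any $x\in A(S_v)$, the path from $x$ to $v$ thus lies in
$A(S_v)$. This path avoids the parent of $v$, so it is an initial part of the
path from $x$ to the root. Consequently,
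\begin{center}
$v$ is the first member of $W$ on the path from $x$ to the root.
\end{center}
In particular, $x$ determines $v$, which means that the sets $A(S_v)$ for
$v\in W$ are pairwise disjoint. Every $n/k$-justifying group meets each of
them, and so has at least $|W|$ members.

If no tree is given, we find one by a standard device.\footnote{This is the
spanning tree construction of join trees from database theory~\cite{BG81}. In
the voting literature, efficient recognition of tree representations is
discussed by Yang~\cite{Y19}. The proof in~\cite{EFI22} starts from a given
tree.} Weight each pair of candidates by the number of voters who approve both.
The weight of a tree $T$ on $C$ is then $\sum_{i\in N}e_i$, where $e_i$ counts
the edges of $T$ inside $A_i$. These edges form a forest, so $e_i\le|A_i|-1$,
with equality exactly when $A_i$ is connected in $T$. Since some tree attains
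equality for all $i$, every maximum-weight spanning tree does.
\qed
\end{proof}

The total running time, including the construction of the tree, is $O(nm^2)$.
The sets $S_v$ form a certificate of optimality, which gives the following
formula.

\begin{corollary}
\label{cor:minmax}
In an instance with a tree representation, the minimum size of an
$n/k$-justifying group is the largest $r$ for which there are deserving sets
$S_1,\dots,S_r$ with $A(S_1),\dots,A(S_r)$ pairwise disjoint.
\end{corollary}

\begin{proof}
Meeting $r$ disjoint sets takes at least $r$ candidates, and the proof of
Theorem~\ref{thm:tree} exhibits such a family with $r=|W|$.
\qed
\end{proof}

Neither the order of deletion nor the tree can be dispensed with.

\begin{example}
Let $C=\{a,b,c\}$. If $n=k=2$ and the ballots are $\{a,b\}$ and $\{b,c\}$, then
the path $a,b,c$ is a tree representation and $\{b\}$ is optimal, but examining
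$b$ first would leave $\{a,c\}$. If we add the ballot $\{a,c\}$ and take
$n=k=3$, then two candidates are needed although any two ballots intersect.
Thus the formula in Corollary~\ref{cor:minmax} fails for general instances.
\end{example}

\section{General Instances}
\label{sec:general}

We now drop the tree assumption. The three results below all follow quickly
from~\eqref{eq:test}.

\subsection{Impartial Culture}

Under \emph{impartial culture} with parameter $p$, the $nm$ events $c\in A_i$
are independent and have probability $p$ each. Ballots may now be empty, which
affects neither Definition~\ref{def:justifying} nor~\eqref{eq:test}. We follow
the approach of Elkind et al., noting that no quantitative tail bound is needed.

\begin{theorem}[{\cite[Thm.~1]{EFI22}}]
Fix $m$, $k$, $p\in(0,1)$, and $s\in\{0,\dots,k\}$, and put $q:=p(1-p)^s$.
Under impartial culture, the following holds with probability tending to $1$ as
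$n\to\infty$: if $q<1/k$, all sets of $s$ candidates are $n/k$-justifying, and
if $q>1/k$, none of them is.
\end{theorem}

\begin{proof}
Let $|W|=s$. The set $B_c(W)$ is empty for $c\in W$, and its size is binomial
with parameters $n$ and $q$ for $c\notin W$. The number of pairs $(W,c)$ is
fixed. So if $q\ne1/k$, the weak law of large numbers shows that, with
probability tending to $1$, all ratios $|B_c(W)|/n$ with $c\notin W$ lie
strictly on the same side of $1/k$ as $q$. Both claims now follow
from~\eqref{eq:test}, provided that some $c\notin W$ exists when $q>1/k$. It
does, because $s\ge k/e$ implies $q<pe^{-ps}\le 1/(es)\le 1/k$, so $q>1/k$
forces $s<k/e<m$.
\qed
\end{proof}

The last line also shows that every $s\ge k/e$, and in particular every
$s\ge k/2$, falls under the first case.

\subsection{GreedyCC}

For the rest of this section, let $\copt$ be a smallest $n/k$-justifying group
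and let $t:=|\copt|$. Both algorithms below return the empty set if $t=0$, so
we assume $t\ge1$ in the proofs.

\emph{GreedyCC}, in the form studied in~\cite{EFI22}, begins with $W=\emptyset$
and, until $W$ is $n/k$-justifying, adds a candidate $c$ that maximizes
$|B_c(W)|$. Elkind et al.~\cite[Thm.~3]{EFI22} bound the size of its output by
$\sqrt{2n}\cdot t$, considering each member of $\copt$ separately. Carrying out
their count for all members at once is shorter and saves a factor of $\sqrt t$.

\begin{theorem}
GreedyCC selects at most $\sqrt{2nt}$ candidates.
\end{theorem}

\begin{proof}
Suppose that there are $g$ rounds. By~\eqref{eq:test}, the voters newly covered
in a round form a deserving set, so one of them approves a member of $\copt$;
mark one such voter per round. When $j$ rounds remain, $j$ marked voters are
still uncovered, and some member of $\copt$ is approved by at least $j/t$ of
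them. The greedy choice therefore covers at least $j/t$ new voters. Summing
over the rounds gives $n\ge(1+\dots+g)/t\ge g^2/(2t)$.
\qed
\end{proof}

\subsection{GreedyCandidate}

Let $\ell:=\lceil n/k\rceil-1$, $d_c(W):=\max\{|B_c(W)|-\ell,0\}$, and
$\psi(W):=\sum_{c\in C}d_c(W)$. By~\eqref{eq:test}, $W$ is $n/k$-justifying
exactly when $\psi(W)=0$. \emph{GreedyCandidate}~\cite{EFI22} begins with
$W=\emptyset$ and, while $\psi(W)>0$, adds a candidate that lowers $\psi$ the
most. We keep the potential argument of Elkind et al., which follows the
pattern of greedy submodular covering~\cite{W82}, and shorten its central step
by tracking the decrease in each $d_c$.

\begin{theorem}[{\cite[Thm.~4]{EFI22}}]
GreedyCandidate selects at most $(\ln(mn)+1)\,t$ candidates.
\end{theorem}

\begin{proof}
Fix the current set $W$, and let $a_{c,x}$ be the number of voters in $B_c(W)$
who approve $x$. Adding $x$ lowers $d_c(W)$ by $\min\{a_{c,x},d_c(W)\}$. Since
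$\copt$ covers all but at most $\ell$ voters of $B_c(W)$, we have
$\sum_{x\in\copt}a_{c,x}\ge d_c(W)$. Capping each term at $d_c(W)$ preserves
this inequality, so
\[
\sum_{x\in\copt}\min\{a_{c,x},d_c(W)\}\ge d_c(W).
\]
Summing over $c$, we see that some $x\in\copt$ lowers $\psi$ by at least
$\psi(W)/t$. Hence $\psi\le mn(1-1/t)^j\le mn\,e^{-j/t}$ after $j$ rounds. A
further round requires $\psi\ge1$, and thus $j\le t\ln(mn)$. There are
therefore at most $t\ln(mn)+1\le(\ln(mn)+1)\,t$ rounds.
\qed
\end{proof}

\section{Conclusion and Future Work}

When ballots are subtrees of a tree, one bottom-up pass of deletions produces a
smallest $n/k$-justifying group, along with disjoint sets of candidates that
certify its optimality. The threshold $n/k$ enters the proof of
Theorem~\ref{thm:tree} only through the test~\eqref{eq:test}. The same proof
therefore applies if voters carry positive weights, or if each candidate has
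its own positive threshold.

For stronger axioms, such as proportional and extended justified
representation, a group of voters may be owed several candidates, so meeting a
subtree once is no longer enough. We leave open whether the smallest sets
satisfying these axioms on trees have comparably simple certificates.

\end{document}
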